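# Size-consistent properties of fermionic systems with the path-integral ground state method

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the fixed-node path-integral ground state method, FN-PIGS, as the number of atoms $N$ grows. The method is meant to have no bias other than that of the nodes. We show that, for Slater–Jastrow nodes, its image action raises the energy above that of Boltzmann atoms by only $O(\ln N/\delta\tau)$. The Pauli energy per atom is therefore lost unless the number of beads per atom grows at least as $N/\ln N$. We then construct a sign-free necklace in which one Cartesian coordinate moves at a time, by a length of order $\ell$, and the nodes enter through an exact one-dimensional Green's function. For any continuous trial function and any smooth superstable potential with a van der Waals tail, we prove that its energy obeys $E_0-CN\ell^2\le E_\ell\le E_{\rm FN}$. Here $E_0$ and $E_{\rm FN}$ are the exact and fixed-node energies, and $C$ depends neither on $N$ nor on the nodes. The number of beads per atom is independent of $N$. Bounds uniform in $N$ also follow for pair correlations and for the kinetic energy of each isotope in $^3$He–$^4$He mixtures. All results are analytical.

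## 1 Introduction

The properties of a quantum liquid are defined in the thermodynamic limit. A simulation of strongly interacting fermions is thus most useful when its error per atom stays under control as atoms are added. Mixtures of $^3$He and $^4$He are a demanding example, because the computed and measured kinetic energies of $^3$He still disagree [1,2], and every source of bias has to be accounted for.

The path-integral ground state method (PIGS) [3,4] estimates observables without extrapolation or population control. Ujevic, Zampronio, de Abreu and Vitiello [1] combined it with the fixed-node approximation [5] and applied the resulting method, FN-PIGS, to helium systems of up to 114 atoms. Their central claim is that any ground state property can be estimated with the nodal bias alone.

That claim refers to the limit of zero time step $\delta\tau$. At finite $\delta\tau$, the nodes are enforced by the image action [6], which treats the closest node as a single plane in $3N$ dimensions. This action remains in current use [7]. For a fixed smooth domain, half-space corrections of this kind have an error of first order in $\delta\tau$ [8], but that analysis does not control the dependence on dimension.

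Size consistency has received more attention in diffusion Monte Carlo (DMC). With single-particle moves, the time-step bias per particle is observed to depend little on $N$ [9], and reweighting factors have been designed to be additive over separated fragments [10,11]. The closest method to ours is lattice-regularized DMC [12,13], which replaces the Laplacian by single-particle hops and applies the lattice fixed-node construction [14]. It is size-consistent by construction, its error is estimated by perturbation theory, and it needs a cutoff on a potential that diverges at the nodes. Ref. [13] also found that an earlier treatment of non-local pseudopotentials loses its effect at fixed time step in large systems. To our knowledge, no continuum fixed-node method has had a proven discretization bound per particle that is uniform in $N$.

In this work, we first prove that FN-PIGS at fixed $\delta\tau$ loses the Fermi statistics as $N\to\infty$. We then replace the image action by a construction that we call *line-wise* FN-PIGS, for which

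$$
\frac{E_0}{N}-C\ell^2\;\le\;\frac{E_\ell}{N}\;\le\;\frac{E_{\rm FN}}{N}. \tag{1}
$$

The bound holds for arbitrary nodes, including singular ones. Compared with the image action, it saves a factor of order at least $N/\ln N$ in the number of beads at fixed accuracy per atom. The construction needs no distance to the nodal hypersurface and has no cross-recross error.

Several ingredients are borrowed. The kinetic operator is a Yosida approximation [15] taken in each coordinate, and sums of one-dimensional resolvents are known from additive operator splitting [16]. Continuous-time ground state necklaces are used on lattices [17]. The proofs use superstability [18], the Donsker–Varadhan inequality [19], a localization formula for non-local operators [20], and the usual concavity argument for observables [21].

In the following sections, we fix the notation, examine the image action, and construct the new density matrix together with its error bounds. We then describe sampling and estimators. The results are collected for the ideal Fermi gas, as a proof-of-concept, and for liquid helium.

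## 2 The PIGS method

We consider $N$ atoms in a periodic cube of side $L$, with $N/L^3\le n$. There are three species: $^3$He with spin up, $^3$He with spin down, and $^4$He. A *physical* wave function is antisymmetric in each of the first two and symmetric in the third. Labelling the $3N$ Cartesian coordinates by $c$, the Hamiltonian is

$$
H=\sum_c\lambda_cp_c^2+V(R),\qquad V=\sum_{i<j}v_{ij},\qquad p_c=-i\partial_c , \tag{2}
$$

where $\lambda_c=\hbar^2/2m_c$ lies between $\lambda_->0$ and $\lambda_+$.

The pair potential $v_{ij}=v(\mathbf r_i-\mathbf r_j)$ may depend on the two species. It is even, periodic and twice continuously differentiable. With $r$ the minimum-image distance, we assume

$$
|v|+r_0^2|\nabla^2v|\le\bar v(r)\equiv v_0(1+r/r_0)^{-6}. \tag{3}
$$

We also assume superstability [18]. Divide the box into equal cubes $q$ of side between $r_0$ and $2r_0$. For any number $M$ of atoms, with $n_q$ of them in cube $q$,

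$$
V\ge A\sum_qn_q^2-BM,\qquad A>0 . \tag{4}
$$

These conditions describe a high but finite repulsive core with a van der Waals tail, as in the Aziz potentials [22] with the cusp at the origin rounded off. A *constant* means a number that depends only on $\lambda_\pm,n,r_0,v_0,A$ and $B$. The letter $C$ denotes constants whose value may change between equations, and $L$ is taken larger than a suitable constant.

Two consequences will be needed. For weights $a_i\ge0$, let $Q=\sum_q(\sum_{i\in q}a_i)^2$. Then

$$
\sum_{i,j}a_ia_j(1+r_{ij}/r_0)^{-4}\le CQ,\qquad \sum_{i,j}a_ia_jv_{ij}\ge2AQ, \tag{5}
$$

where the sums include $i=j$. For the first inequality, group the atoms by cubes, use $2xy\le x^2+y^2$, and note that $r^{-4}$ is summable over cubes. For the second, place $\lfloor ta_i\rfloor$ atoms at each $\mathbf r_i$ in Eq. (4), divide by $t^2$, and let $t\to\infty$.

The PIGS method samples an open necklace whose weight is $\langle\Psi_T|e^{-2\tau H}|\Psi_T\rangle$, and it measures observables at the center. We take the trial function $\Psi_T$ to be physical, real, continuous, normalized, and nonzero almost everywhere. We write $E_0$ for the lowest energy among physical states. The ground state of distinguishable (Boltzmann) atoms is $\Phi_B>0$, with energy $E_B$, and we call $E_0-E_B$ the Pauli energy.

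## 3 Fixed-node approximation

Let $\Omega=\{R:\Psi_T(R)\ne0\}$. The fixed-node energy $E_{\rm FN}\ge E_0$ is the minimum of $\langle\Phi|H|\Phi\rangle$ over normalized $\Phi$ in the Sobolev space $H^1_0(\Omega)$. This space is the closure of the smooth functions supported away from the nodes.

### 3.1 The image action at a fixed time step

In Ref. [1], each bead is a complete configuration on which $\Psi_T$ is positive, and each link carries an image factor. We grant the method the exact density matrix $\rho=e^{-\delta\tau H}$, so that only the nodal factor is approximate. The link weight is then

$$
\mathcal T(R,R')=\rho(R,R';\delta\tau)\,\theta(\Psi_T(R))\,\theta(\Psi_T(R'))\left[1-e^{-d(R)d(R')/\lambda\delta\tau}\right], \tag{6}
$$

where $\theta$ is the step function and $d=|\Psi_T|/|\nabla\Psi_T|$. A long necklace is governed by the largest eigenvalue of $\mathcal T$, which we write as $e^{-\delta\tau E_{\rm im}}$.

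Let $d_*$ be a length such that $d\ge d_*$ with probability at least $1/2$ under $\Phi_B^2$. We claim that

$$
E_B\le E_{\rm im}\le E_B+\frac1{\delta\tau}\ln\left[4\left(1+\frac{\lambda\delta\tau}{d_*^2}\right)\right]. \tag{7}
$$

The lower bound follows from $0\le\mathcal T(R,R')\le\rho(R,R')$. For the upper bound, let $f$ be the restriction of $\Phi_B$ to the set where $\Psi_T>0$ and $d\ge d_*$. Exchanging two identical fermions preserves $\Phi_B$ and $d$ and reverses $\Psi_T$. Hence $P=\|f\|^2=\langle\Phi_B|f\rangle$ is at least $1/4$. Since $\rho$ is a positive operator,

$$
\frac{\langle f|\mathcal T|f\rangle}{\|f\|^2}\ge\left(1-e^{-d_*^2/\lambda\delta\tau}\right)\frac{\langle f|\rho|f\rangle}{P}\ge\left(1-e^{-d_*^2/\lambda\delta\tau}\right)P\,e^{-\delta\tau E_B}.
$$

The inequality $1-e^{-z}\ge z/(1+z)$ now gives Eq. (7). If all beads are confined to one of $k$ equivalent nodal regions, the same proof applies with $2k$ in place of $4$.

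For any nodes, then, the Pauli energy per atom vanishes at fixed $\delta\tau$ unless $d_*$ is exponentially small in $N$. We now exclude this possibility for $\Psi_T=JD$ at density $n$. Here $D$ is a product of closed-shell plane-wave determinants and $J=\prod_{i<j}e^{-u(r_{ij})/2}$, with $|\nabla u|\le C(1+r^{-6})$ as in the McMillan form.

Fix all coordinates except $x_c$. Up to a power of $z=e^{2\pi ix_c/L}$, $D$ is a polynomial in $z$ of degree at most $CN$. Call $x_c$ *bad* if $z$ is within $\sigma$ of a root, or if $x_c$ is within $\sigma L$ of the corresponding coordinate of another atom. The bad set has length at most $CN\sigma L$. Outside it,

$$
|\partial_c\ln|\Psi_T||\le CN\left[1+(\sigma L)^{-1}+(\sigma L)^{-6}\right].
$$

Along the line, $\Phi_B^2\le L^{-1}\int\Phi_B^2\,dx_c+2\int|\Phi_B\partial_c\Phi_B|\,dx_c$. Moreover, $\|\partial_c\Phi_B\|^2\le CN$, because $V\ge-BN$ and a constant trial function gives $E_B\le CN$. The probability that some coordinate is bad is therefore at most $CN^2\sigma(1+L\sqrt N)\le CN^3\sigma$. Taking $\sigma$ to be a small multiple of $N^{-3}$, we find that $d_*$ can be chosen as an inverse power of $N$. For bounded $\delta\tau$,

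$$
0\le\frac{E_{\rm im}-E_B}{N}\le C\,\frac{\ln N}{N\,\delta\tau}. \tag{8}
$$

Retaining a Pauli energy $\gamma$ per atom thus requires $1/\delta\tau\ge\gamma N/(C\ln N)$. A better pair action cannot help, since $\rho$ was already exact.

The failure extends to a bounded local observable $O$. Multiply each link by $e^{-h\delta\tau[O(R)+O(R')]/2}$, and let $E_B(h)$ be the corresponding energy without the nodal factors. By Jensen's inequality, the modified kernel $\mathcal T$ has norm at least $e^{-\delta\tau(E_{\rm im}+hO_{\rm im})}$, where $O_{\rm im}$ is the average in the long necklace. Its norm is also at most $e^{-\delta\tau E_B(h)}$. For both signs of $h$,

$$
hO_{\rm im}\ge E_B(h)-E_B-C\ln N/\delta\tau .
$$

Hence $O_{\rm im}/N$ tends to its Boltzmann value whenever the limit of $E_B(h)/N$ exists and is differentiable at $h=0$.

### 3.2 Nodes along coordinate lines

The image action imposes one constraint per link, whereas the Pauli energy is extensive. We instead let each coordinate meet the nodes separately.

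Fix all coordinates except $x_c$. The zeros of $\Psi_T$ divide the resulting line into intervals. Let $D_c$ be the operator $-\partial_c^2$ with Dirichlet conditions at these zeros, or with periodic conditions if there are none. For a length $\ell>0$, define

$$
G_c=(1+\ell^2D_c)^{-1},\qquad T_c=\frac{\lambda_cD_c}{1+\ell^2D_c}=\omega_c(1-G_c),\qquad\omega_c=\frac{\lambda_c}{\ell^2},
$$

$$
H_\ell=\sum_cT_c+V. \tag{9}
$$

The kernel of $G_c$ is elementary. For $x$ and $x'$ between consecutive zeros $z_-<z_+$,

$$
G_c(x,x')=\frac{e^{-|x-x'|/\ell}}{2\ell}\,s(x,x'),\qquad
s=\frac{\left(1-e^{-2(x_<-z_-)/\ell}\right)\left(1-e^{-2(z_+-x_>)/\ell}\right)}{1-e^{-2(z_+-z_-)/\ell}}, \tag{10}
$$

where $x_<$ and $x_>$ are the smaller and larger of the two points. If a zero separates them, $s=0$. The line is understood to be periodically extended, and $s=1$ if it has no zeros. In all cases $0\le s\le1$.

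The operator $H_\ell$ is bounded. It commutes with permutations of identical atoms and with multiplication by the sign of $\Psi_T$. Its key property comes from the variational formula for a resolvent,

$$
\langle f|T_c|f\rangle=\lambda_c\min_g\left[\|\partial_cg\|^2+\ell^{-2}\|f-g\|^2\right], \tag{11}
$$

where $g$ vanishes at the nodes on each line in direction $c$. Removing this condition can only lower the minimum, and it replaces $D_c$ by $p_c^2$. If instead $f$ itself vanishes at the nodes, then $g=f$ is admissible. Defining

$$
H_\ell^0=\sum_c\frac{\lambda_cp_c^2}{1+\ell^2p_c^2}+V,
$$

we obtain

$$
\langle f|H_\ell^0|f\rangle\le\langle f|H_\ell|f\rangle\quad\text{for all } f, \tag{12}
$$

$$
\langle f|H_\ell|f\rangle\le\langle f|H|f\rangle\quad\text{for } f\in H^1_0(\Omega). \tag{13}
$$

Neither inequality requires the nodal hypersurface to be smooth. Since $H_\ell^0$ contains no nodes, its distance from $H$ can be estimated once for all trial functions.

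## 4 The density matrix

### 4.1 The necklace in continuous time

Let $\Lambda=\sum_c\omega_c$ and $\Phi_\tau=e^{-\tau H_\ell}\Psi_T$. This state is physical and equals ${\rm sgn}(\Psi_T)\,e^{-\tau H_\ell}|\Psi_T|$.

We expand the density matrix of $H_\ell=V+\Lambda-\sum_c\omega_cG_c$ in powers of the $G_c$. The series converges because all operators are bounded, and it gives

$$
Z(\tau)=\|\Phi_\tau\|^2=\int dR\;\mathbb E_R\left[|\Psi_T(R(-\tau))|\;e^{-\int_{-\tau}^{\tau}V(R(t))dt}\prod_{k=1}^{\mathcal N}s_k\;|\Psi_T(R(\tau))|\right]. \tag{14}
$$

The average is over free paths that start at $R(-\tau)=R$. Each coordinate jumps independently at Poisson times of rate $\omega_c$, with a displacement drawn from $e^{-|x-x'|/\ell}/2\ell$. Each of the $\mathcal N$ jumps is a bead, and it carries the factor $s_k$ of Eq. (10).

All weights in Eq. (14) are non-negative. We write $\langle\cdot\rangle_\tau$ for expectation values in the normalized state $\Phi_\tau$, and set $E_\ell(\tau)=\langle H_\ell\rangle_\tau$.

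### 4.2 Finite projection times

For a normalized $\Phi\ge0$ in $H^1_0(\Omega)$, let $S[\Phi]=\int\Phi^2\ln(\Phi^2/\Psi_T^2)\,dR$. We show that

$$
E_\ell(\tau)\le\langle\Phi|H_\ell|\Phi\rangle+\frac{S[\Phi]}{2\tau}. \tag{15}
$$

We follow the argument of Donsker and Varadhan [19]. For $\eta>0$, the function $u_t=e^{-tH_\ell}(|\Psi_T|+\eta)$ is bounded above and bounded away from zero. Since $G_c$ has a symmetric non-negative kernel, the arithmetic–geometric mean inequality gives

$$
\int\Phi^2\frac{G_cu_t}{u_t}=\frac12\iint G_c\left[\Phi^2\frac{u_t'}{u_t}+\Phi'^2\frac{u_t}{u_t'}\right]\ge\langle\Phi|G_c|\Phi\rangle ,
$$

where primes denote the other end of the jump. It follows that $\partial_t\int\Phi^2\ln u_t\ge-\langle\Phi|H_\ell|\Phi\rangle$. By Jensen's inequality,

$$
\ln\|u_\tau\|^2\ge\int\Phi^2\ln\frac{u_\tau^2}{\Phi^2}\ge-S[\Phi]-2\tau\langle\Phi|H_\ell|\Phi\rangle .
$$

Letting $\eta\to0$ gives the same bound for $\ln Z(\tau)$. This function is convex and vanishes at $\tau=0$. Hence $E_\ell(\tau)=-\frac12\partial_\tau\ln Z\le-\ln Z/2\tau$, which proves Eq. (15).

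Convexity also shows that $E_\ell(\tau)$ decreases to a limit $E_\ell$. The quantity $S[\Phi]$ is finite when $\Phi$ is bounded and supported away from the nodes, and such functions are dense among the non-negative ones. Thus $E_\ell$ is the bottom of the spectrum of $H_\ell$, and Eq. (13) gives $E_\ell\le E_{\rm FN}$.

### 4.3 Error of the kinetic operator

We now prove that there are constants $\ell_0>0$ and $C$ such that, for $\ell\le\ell_0$, every normalized physical state satisfies

$$
\langle f|H_\ell^0|f\rangle\ge E_0-CN\ell^2 . \tag{16}
$$

The operator $H_\ell^0$ assigns a bounded cost to arbitrarily large momenta, so we must show that its ground state does not exploit them. This will follow from bounds, independent of $N$, on the energy needed to add an atom and on the energy gained by holding one fixed.

To ensure that ground states exist, we take $0<\varepsilon\le1$ and $\ell\le r_0$, and work with

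$$
\hat H=\sum_c\kappa_c+V,\qquad\kappa_c=\frac{\lambda_cp_c^2}{1+\ell^2p_c^2}+\varepsilon\lambda_cp_c^2 .
$$

Its ground states can be chosen real and lie in $H^2$. All estimates will be independent of $\varepsilon$.

Let $\mathbf M$ list the numbers of atoms of each species, with total at most $N$. Let $\mathcal E(\mathbf M)$ be the physical ground state energy of $\hat H$. We write $\mathcal E_U(\mathbf M)$ for that of $\hat H+U$, where $U=\sum_jU_j$ is either zero or the potential of one extra atom held fixed. By translation invariance, that atom can be placed at the origin.

#### 4.3.1 Localization

Let $\Theta$ be a real normalized eigenfunction of $\hat H+U$ with energy $\mathcal E$, and let $F$ be a real Lipschitz function, not necessarily symmetric. Put $j_c(y)=\omega_ce^{-|y|/\ell}/2\ell$, so that $\int j_c(y)y^2dy=2\lambda_c$. Testing the eigenvalue equation against $F^2\Theta$ gives [20]

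$$
\langle F\Theta|\hat H+U-\mathcal E|F\Theta\rangle=\sum_c\int dR\left[\frac12\int dy\,j_c(y)(F'-F)^2\,\Theta\Theta'+\varepsilon\lambda_c(\partial_cF)^2\Theta^2\right],
$$

where primes denote a shift of $x_c$ by $y$. Using $2\Theta\Theta'\le\Theta^2+\Theta'^2$,

$$
\langle F\Theta|\hat H+U-\mathcal E|F\Theta\rangle\le\int\Theta^2\,\Gamma(F),\qquad
\Gamma(F)=\sum_c\left[\frac12\int dy\,j_c(y)(F'-F)^2+\lambda_c(\partial_cF)^2\right]. \tag{17}
$$

#### 4.3.2 Adding an atom

There is a constant $\mu$ such that adding an atom of any species, up to a total of $N$, obeys

$$
\mathcal E_U(\mathbf M+1)\le\mathcal E_U(\mathbf M)+\mu . \tag{18}
$$

To prove this, we open a hole and put the new atom inside it. Choose $b$ with $(32\pi/3)nb^3=1/2$. Let $0\le\varphi\le1$ be a smooth function that vanishes for $r\le b$ and equals one for $r\ge2b$. Let $\zeta$ be a smooth normalized orbital supported in $r<b$. With $\Theta$ the ground state for $\mathbf M$, define $F_{\mathbf y}=\prod_j\varphi(\mathbf r_j-\mathbf y)$.

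Let $\Xi_{\mathbf y}$ be the product $\zeta(\mathbf r-\mathbf y)F_{\mathbf y}\Theta$, symmetrized or antisymmetrized over the species of the new atom. The terms of $\Xi_{\mathbf y}$ differ in which atom occupies the hole, so they have disjoint supports. Passing from one term to another requires moving two atoms, so $\hat H+U$ has no matrix elements between them either. The norm and energy can therefore be computed from a single term.

Now average over $\mathbf y$. Since $F_{\mathbf y}=1$ unless an atom is within $2b$ of $\mathbf y$, we have $\int d\mathbf y\,\|F_{\mathbf y}\Theta\|^2\ge L^3/2$. Since the other factors of $F_{\mathbf y}$ are at most one,

$$
\int d\mathbf y\,\Gamma(F_{\mathbf y})\le2\lambda_+N\int|\nabla\varphi|^2 .
$$

The interaction of the new atom, integrated over $\mathbf y$, is at most $N\int\bar v$. Its kinetic energy is at most $2\lambda_+\|\nabla\zeta\|^2$. Equation (17) and the variational principle then give Eq. (18), with

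$$
\mu=2\lambda_+\|\nabla\zeta\|^2+2n\left(2\lambda_+\int|\nabla\varphi|^2+\int\bar v\right).
$$

#### 4.3.3 Holding an atom fixed

There is a constant $w\ge0$ such that, for fewer than $N$ atoms,

$$
\mathcal E_U(\mathbf M)\ge\mathcal E(\mathbf M)-w . \tag{19}
$$

Let $\Theta$ be the ground state of $\hat H+U$, with averages denoted by $\langle\cdot\rangle$. We must show that atoms do not accumulate near the fixed one. Take

$$
a_i=a(\mathbf r_i),\qquad a(\mathbf r)=(1+r/\xi)^{-2},
$$

with a constant $\xi\ge r_0$ to be chosen. The triangle inequality gives $a(\mathbf r')\le a(\mathbf r)(1+|\mathbf r-\mathbf r'|/\xi)^2$. Consequently,

$$
\Gamma(a_i)\le Ca_i^2,\qquad(a_i-a_j)^2\le4a_ia_j\,r_{ij}^2/\xi^2,\qquad|U_i|\le v_0a_i^2 . \tag{20}
$$

At fixed $\mathbf r_i$, the function $a_i\Theta$ is physical in the other atoms. By Eq. (18), the terms of $\hat H+U$ that do not involve atom $i$ are bounded below on it by $\mathcal E_U(\mathbf M)-\mu$. We drop the non-negative kinetic energy of atom $i$ and apply Eq. (17) with $F=a_i$. Summing over $i$, we find

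$$
\Big\langle\sum_{i\ne j}a_i^2v_{ij}\Big\rangle\le C\Big\langle\sum_ia_i^2\Big\rangle . \tag{21}
$$

On the other hand, Eqs. (3), (5) and (20) give

$$
\sum_{i\ne j}a_i^2v_{ij}=\sum_{i\ne j}\left[a_ia_j+\tfrac12(a_i-a_j)^2\right]v_{ij}\ge2AQ-v_0\sum_ia_i^2-Cv_0\frac{r_0^2}{\xi^2}\,Q .
$$

Choose $\xi$ so that the magnitude of the last term is at most $AQ$. Then Eq. (21) implies $\langle Q\rangle\le C\langle\sum_ia_i^2\rangle$. By the Cauchy–Schwarz inequality over cubes,

$$
\sum_ia_i^2\le\Big(\sum_q\max_qa^2\Big)^{1/2}Q^{1/2}\le CQ^{1/2}.
$$

Thus $\langle Q\rangle\le C\langle Q\rangle^{1/2}$, so both $\langle Q\rangle$ and $\langle\sum_ia_i^2\rangle$ are bounded by constants. Equation (20) gives $|\langle U\rangle|\le w$. Using $\Theta$ as a trial state for $\hat H$ proves Eq. (19).

#### 4.3.4 The bound on large momenta

Let $\Theta$ now be the ground state of $\hat H$ for all $N$ atoms, with energy $\mathcal E$. Iterating Eq. (18) gives $\mathcal E\le\mu N$. Superstability then implies

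$$
\sum_c\langle\kappa_c\rangle+A\sum_q\langle n_q^2\rangle\le(\mu+B)N .
$$

Together with Eqs. (3) and (5), this gives

$$
\sum_c\langle\kappa_c\rangle\le CN,\qquad\sum_c\langle\partial_c^2V\rangle\le CN . \tag{22}
$$

Differentiating the eigenvalue equation yields $(\hat H-\mathcal E)\partial_c\Theta=-(\partial_cV)\Theta$. After an integration by parts,

$$
\langle\partial_c\Theta|\hat H-\mathcal E|\partial_c\Theta\rangle=\tfrac12\langle\partial_c^2V\rangle .
$$

Let $c$ belong to atom $i$. The function $\partial_c\Theta$ is physical in the other atoms, for which atom $i$ acts as a fixed potential $U$. Equations (18) and (19) therefore give $\hat H-\mathcal E\ge\kappa_c-\mu-w$ on this function. Hence

$$
\langle p_c^2\kappa_c\rangle\le(\mu+w)\langle p_c^2\rangle+\tfrac12\langle\partial_c^2V\rangle . \tag{23}
$$

Set $X=\sum_c\langle\lambda_cp_c^2-\kappa_c\rangle$ and $\beta=(\mu+w)\ell^2/\lambda_-$. Since $\lambda_cp_c^2-\kappa_c\le\ell^2p_c^2\kappa_c$, Eq. (23) implies

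$$
(1-\beta)X\le\beta\sum_c\langle\kappa_c\rangle+\frac{\ell^2}{2}\sum_c\langle\partial_c^2V\rangle .
$$

Choose $\ell_0\le r_0$ so that $\beta\le1/2$. By Eq. (22), $X\le CN\ell^2$, and therefore

$$
E_0\le\langle H\rangle=\mathcal E+X\le\mathcal E+CN\ell^2 .
$$

For any smooth normalized physical $f$, we have $\mathcal E\le\langle f|\hat H|f\rangle$. Letting $\varepsilon\to0$ proves Eq. (16) for smooth $f$. The general case follows because $H_\ell^0$ is bounded.

## 5 Sampling algorithm

Equation (14) is an explicit weight relative to a reversible free process. It can be sampled with reptation moves [17,23]. One removes a time segment from one end, grows a free segment at the other, and applies the Metropolis test to the ratio of the bracketed weights.

The number of beads is extensive. Weighting each path by $2^{\mathcal N}$ doubles the coefficient of every $G_c$. Since $\|G_c\|\le1$ and $V\ge-BN$, the mean of $2^{\mathcal N}$ is at most $e^{2\tau(\Lambda+BN)}/Z$. Jensen's inequality also gives $Z\ge e^{-2\tau E_\ell(0)}$. It follows that

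$$
\overline{\mathcal N}\le\frac{2\tau}{\ln2}\left[\Lambda+BN+E_\ell(0)\right], \tag{24}
$$

where the bar denotes the necklace average. By Eq. (11), $E_\ell(0)$ does not exceed the variational energy of $\Psi_T$. If that energy is extensive, each atom has $O(\tau/\ell^2)$ beads for every $N$.

Each bead requires the two nearest zeros of $\Psi_T$ along one line. A zero at distance $y$ from the jump changes $s$ by a relative amount of order $e^{-2y/\ell}$. For plane-wave determinants, these zeros are roots of a trigonometric polynomial whose coefficients come from the inverse Slater matrix. That inverse is updated in $O(N^2)$ operations per bead.

At fixed $\ell$ and $\tau$, the weight of a necklace thus costs $O(N^3)$ operations. With the image action and a dense determinant at each bead, Eq. (8) implies a cost of order at least $N^4/\ln N$. With backflow, the zeros require a one-dimensional search and the updates cost more, while Eq. (24) and all our error bounds remain valid.

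## 6 Estimators

### 6.1 Local operators and total energy

A local operator, such as a bin of the radial distribution function, is evaluated at $R(0)$. Its average is exactly $\langle O\rangle_\tau$.

Rescaling the bead times by $\tau$ in Eq. (14) and differentiating gives the total energy,

$$
E_\ell(\tau)=\Lambda-\frac{\overline{\mathcal N}}{2\tau}+\frac1{2\tau}\int_{-\tau}^{\tau}\overline{V(R(t))}\,dt . \tag{25}
$$

### 6.2 Kinetic energy

For isotope $\alpha$, we estimate the kinetic energy by

$$
K_{\alpha,\ell}=\sum_{c\in\alpha}\langle T_c\rangle_\tau=\sum_{c\in\alpha}(\omega_c-\nu_c), \tag{26}
$$

where $\nu_c=\omega_c\langle G_c\rangle_\tau$ is the mean number of beads of coordinate $c$ per unit time at the center. In practice, beads are counted in a central window.

For a fixed window and fixed $N$, the difference from Eq. (26) vanishes as $\tau\to\infty$. Indeed, $H_\ell$ is bounded and the spectral weight of $\Phi_\tau$ concentrates at $E_\ell$. Neither Eq. (25) nor Eq. (26) involves derivatives of $\Psi_T$ or of a nodal distance.

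## 7 Results

### 7.1 The ideal Fermi gas as a proof-of-concept

For a closed-shell ideal gas, plane-wave nodes are exact, so $E_{\rm FN}=E_0$ and $E_B=0$. The proof of Eq. (8) uses only $V\ge-BN$, and it applies here. At fixed $\delta\tau$, the image action gives $E_{\rm im}/N\to0$ instead of $3E_F/5$, although the nodes have no error.

For the line-wise method, the one-atom dispersion in $H_\ell^0$ is at least $\lambda k^2/(1+\ell^2k^2)$. This function increases with $k$, so its sum is minimized by the Fermi sea. With $k_F$ the largest occupied momentum, Eqs. (12) and (13) give

$$
\frac{E_0}{1+\ell^2k_F^2}\le E_\ell\le E_0 . \tag{27}
$$

The choice $\ell=0.1/k_F$ guarantees an error below 1% for every $N$. The bead rate at the center is then at most $300\,E_F$ per atom, where $E_F=\lambda k_F^2$.

### 7.2 Liquid helium

#### 7.2.1 Total energy

We now combine Eqs. (12), (13), (15) and (16). Under the assumptions of Section 2, for every $N$, every composition, every trial function, every $\tau>0$ and every $\ell\le\ell_0$,

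$$
E_0-CN\ell^2\;\le\;E_\ell(\tau)\;\le\;E_{\rm FN}+\frac{S}{2\tau}. \tag{28}
$$

Here $S=S[\Phi_{\rm FN}]$, with $\Phi_{\rm FN}\ge0$ a fixed-node ground state. It does not depend on $\ell$, and it is additive for independent subsystems. Whether or not $S$ is finite, the limit $\tau\to\infty$ obeys Eq. (1). In particular,

$$
\frac{|E_\ell-E_0|}{N}\le\max\left\{\frac{E_{\rm FN}-E_0}{N},\;C\ell^2\right\}. \tag{29}
$$

Once $C\ell^2$ is below the nodal error per atom, discretization does not worsen the energy at any system size.

At fixed $N$, the method reduces to the usual fixed-node approximation as $\ell\to0$. By Eq. (9), $E_\ell$ increases as $\ell$ decreases. By Eq. (12), near-minimizers have uniformly small weight at large momenta, so a subsequence converges in $L^2$. By monotone convergence, the limit belongs to $H^1$, vanishes at the nodes on almost every coordinate line, and has energy at most $\lim E_\ell$. If the nodes form a $C^1$ hypersurface outside a closed set of zero capacity, this function belongs to $H^1_0(\Omega)$. Then $E_\ell\to E_{\rm FN}$.

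#### 7.2.2 Kinetic energies and pair correlations in the mixture

Let $O$ be the kinetic energy of one isotope, or a sum of pair functions obeying Eq. (3). The pair functions may depend on spin and isotope, which covers smooth bins of $g_{\uparrow\uparrow}$ and $g_{\uparrow\downarrow}$. Let $O_\ell(\tau)$ be the estimate of Section 6, and let $E_0(h)$ be the exact ground state energy of $H+hO$.

There is an $h_0>0$, independent of $N$, such that $H+hO$ satisfies the assumptions of Section 2 uniformly for $|h|\le h_0$. For pair functions, this follows from Eq. (5). For a kinetic energy, $h$ only rescales some of the $\lambda_c$, and $H_\ell$ is linear in them at fixed $\ell$.

Applying Eqs. (12) and (16) to the perturbed system, in the state $\Phi_\tau$, gives

$$
E_0(h)-CN\ell^2\le E_\ell(\tau)+hO_\ell(\tau).
$$

We use the upper bound of Eq. (28) and both signs of $h$. For $0<h\le h_0$,

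$$
\frac{E_0(h)-E_0}{Nh}-\frac{\Delta}{h}\;\le\;\frac{O_\ell(\tau)}{N}\;\le\;\frac{E_0-E_0(-h)}{Nh}+\frac{\Delta}{h}, \tag{30}
$$

where

$$
\Delta=\frac{E_{\rm FN}-E_0}{N}+\frac{S}{2N\tau}+C\ell^2 .
$$

The constants $C$ and $\ell_0$ may now depend on $O$, but not on $N$ or the nodes. The exact value $O_0$ obeys the same inequalities with $\Delta=0$.

Suppose also that the exact response is bounded, meaning that $E_0(h)\ge E_0+hO_0-N\chi h^2/2$ for $|h|\le h_0$. Choosing $h=\sqrt{2\Delta/\chi}$ in Eq. (30) gives, whenever $2\Delta\le\chi h_0^2$,

$$
\frac{|O_\ell(\tau)-O_0|}{N}\le\sqrt{2\chi\Delta}. \tag{31}
$$

The same argument applied to the exact fixed-node ground state gives Eq. (31) with only the first term of $\Delta$. Discretization therefore adds only $C\ell^2$ to the nodal error that controls the estimate. This holds in particular for the $^3$He kinetic energy in the mixture.

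The one-body density matrix at a fixed displacement $\mathbf r$ is covered as well. The perturbation $h\sum_i\cos(\mathbf p_i\cdot\mathbf r)$ is a real one-body operator, commutes with $\partial_c$, and is bounded by $|h|$ per atom. It adds jumps by $\pm\mathbf r$ to $\Gamma$ in Eq. (17) and changes only the constants in Section 4.3. Equations (30) and (31) then hold for its expectation value in $\Phi_\tau$.

## 8 Conclusions

We have shown that the image action of FN-PIGS is not size-consistent. At fixed time step, the energy per atom approaches that of Boltzmann atoms, even when the nodes are exact. Line-wise FN-PIGS removes this defect while keeping non-negative weights and pure estimators. Its energy never exceeds the fixed-node energy after full projection, and it lies at most $C\ell^2$ per atom below the exact one. The number of beads per atom does not grow with $N$.

These results have limits. Equation (8) is asymptotic and does not show that the values reported in Ref. [1] are inaccurate. Our constants are crude, because they depend on the height of the repulsive core, so a practical $\ell$ must be chosen by a convergence study. The bound is of first order in the mean time $\ell^2/\lambda$ between beads, and a pair action with the image factor may remain cheaper for small systems. We have not bounded the autocorrelation time of the sampling, proved that $S$ is extensive, or carried out simulations.

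The nodal error itself remains, and the disagreement with experiment on the $^3$He kinetic energy is not settled here. Equations (28) and (30) allow that question to be studied in larger systems with a single choice of $\ell$, and with any nodes, including backflow and neural-network ones.
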